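\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=16cm,top=3cm,bottom=3cm]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}

\title{Stability without structural stability for endomorphisms of $\PP^k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For all $k\geq 2$ and $d\geq 2$ we exhibit a family of degree $d$ endomorphisms of $\PP^k$ which is stable in the sense of Berteloot, Bianchi and Dupont, but whose small Julia sets admit no holomorphic motion and are not even all homeomorphic. Each map of the family is conjugate, on its small Julia set, to at most countably many others. Thus stability does not imply structural stability on the small Julia set.
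\end{abstract}

\maketitle

\section{Introduction}

In a holomorphic family of rational maps, the absence of bifurcations has strong consequences. Ma\~n\'e, Sad and Sullivan \cite{MSS} and Lyubich \cite{Ly} showed that if the repelling cycles can be followed holomorphically, or equivalently if the critical points are passive, then the whole Julia set moves holomorphically and the maps are topologically conjugate on their Julia sets. DeMarco \cite{DeM} added another equivalent condition, the pluriharmonicity of the Lyapunov exponent. The step from a dense subset to the whole Julia set is the $\la$-lemma. It is not available in several variables, where two limits of disjoint graphs may cross.

For endomorphisms of $\PP^k$ the theory is due to Berteloot, Bianchi and Dupont \cite{BBD}. It concerns the \emph{small Julia set} $J^*$, which is the support of the measure of maximal entropy, and the sum $L$ of the Lyapunov exponents of that measure. They proved that $L$ is pluriharmonic if and only if a subset of $J^*$ of full measure moves holomorphically. When $k=2$, or when the family is open in the space of all endomorphisms, this is also equivalent to the holomorphic motion of all repelling cycles in $J^*$. See \cite{BJX} for recent work on arbitrary families.

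It has remained open whether these conditions imply structural stability on $J^*$. The question is recorded in Dujardin's survey \cite[\S 2]{Du2}. The answer is positive near a map which is hyperbolic on $J^*$ \cite{Jo1}, and hyperbolicity is preserved in stable families of polynomial skew products \cite{AB}. Bianchi and Rakhimov \cite{BR} obtained a motion of almost every point for all ergodic measures of entropy larger than $(k-1)\log d$. In the other direction, Dujardin \cite[\S 5]{Du1} showed that a stable family need not be structurally stable on the whole of $\PP^2$, because saddle sets away from $J^*$ may bifurcate.

We show that the answer is negative on $J^*$ itself, in every dimension and every degree.

\begin{defi}[Stability]
A holomorphic family $\{f_\la\}_{\la\in\Lambda}$ of endomorphisms of $\PP^k$ is \emph{stable} if $\la\mapsto L(f_\la)$ is pluriharmonic. We write $J^*_\la$ for the small Julia set of $f_\la$.
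\end{defi}

\begin{defi}[Holomorphic motion and structural stability]\label{def:motion}
A \emph{holomorphic motion of $J^*$} over a connected open set $U\subset \Lambda$ is a family of bijections $h_\la:J^*_{\la_*}\to J^*_\la$, $\la\in U$, such that $h_{\la_*}=\mathrm{id}$ for some $\la_*\in U$ and $\la\mapsto h_\la(x)$ is holomorphic for every $x$. The family is \emph{structurally stable on $J^*$} at $\la_*$ if $f_\la|_{J^*_\la}$ is topologically conjugate to $f_{\la_*}|_{J^*_{\la_*}}$ for all $\la$ near $\la_*$.
\end{defi}

Both notions are as weak as possible, which makes our results stronger. The maps $h_\la$ need not be continuous or respect the dynamics, and the conjugacies need not be close to the identity.

The family is explicit. Let $d\geq 2$, let $\theta=(\sqrt5-1)/2$ and $\rho=e^{2\pi i\theta}$. For $m,N>0$ set
\begin{equation}\label{eq:family}
f_\la(z,w)=\bigl(N(z-z^d),\ \rho w+w^d+im\,z\,(w-\la)\bigr).
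\end{equation}
When $k\geq 3$ we add $k-2$ coordinates, on each of which $f_\la$ acts by $v\mapsto N(v-v^d)$. The homogeneous parts of degree $d$ vanish simultaneously only at the origin, so $f_\la$ extends to an endomorphism of $\PP^k$ of degree $d$. In the statements below, $\la$ ranges over a small topological disk $\Lambda$ around $0$, the number $m$ is large, and $N$ is large in terms of $m$.

\begin{theo}[Stability]\label{th:stable}
The family $\{f_\la\}_{\la\in\Lambda}$ has the following properties.
\begin{enumerate}
\item All periodic points in $\PP^k$ move holomorphically over $\Lambda$, and each keeps its number of eigenvalues inside, on, and outside the unit circle. The repelling ones belong to $J^*_\la$.
\item The function $\la\mapsto L(f_\la)$ is harmonic.
\item There is a compact family $\G$ of holomorphic maps $\Lambda\to\C^k$, invariant under the dynamics, such that $J^*_\la=\{\gamma(\la):\gamma\in\G\}$ for every $\la$. In particular $J^*_\la$ is continuous in the Hausdorff topology.
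\end{enumerate}
\end{theo}

\begin{theo}[No holomorphic motion]\label{th:nomotion}
There are $\la_0,\la_1\in\Lambda$ such that $J^*_{\la_0}$ and $J^*_{\la_1}$ are not homeomorphic, and contain respectively $d^k$ and $d^k-d^{k-2}$ fixed points. Moreover, some parameter has no neighborhood over which $J^*$ admits a holomorphic motion.
\end{theo}

\begin{theo}[Countable conjugacy classes]\label{th:moduli}
For every $\la\in\Lambda$, there are at most countably many $\la'\in\Lambda$ such that $f_{\la'}|_{J^*_{\la'}}$ is topologically conjugate to $f_\la|_{J^*_\la}$. In particular, the family is not structurally stable on $J^*$ at any parameter.
\end{theo}

Two of our steps have counterparts in the work of Astorg, Benini and Fagella on Ahlfors island maps \cite{ABF}. They show that when the singular values are passive, the backward orbit of a repelling point moves holomorphically, and they conclude with the $\la$-lemma. When a singular value is active, their Shooting Lemma combines an island with a Rouch\'e-type argument to send it to a prescribed target. The first half, adapted to our family, gives $\G$ (Proposition \ref{prop:backward}). An argument resembling the second is applied to a point of the Julia set instead of a singular value (Proposition \ref{prop:shooting}), so it changes the topology of $J^*$ without creating a bifurcation.

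The mechanism is as follows. The line $\{z=0\}$ is invariant and normally repelling, and it contains a Siegel disk $\Delta$. An orbit that starts near $\overline\Delta$ rotates for a long time and then leaves the neighborhood of the line. At that moment it escapes to infinity, unless it lies in a tiny island near $w=\la$. Critical orbits follow $\partial\Delta$ and miss the island, so the family is stable. But the points of $J^*$ in the island have backward orbits that spiral onto invariant circles in $\Delta$, and these circles belong to $J^*$. As $\la$ varies, they pass through one another and through the center of $\Delta$. In particular:

\begin{coro}[Crossings at almost every parameter]\label{coro:cross}
For all but countably many $\la\in\Lambda$, two distinct elements of $\G$ take the same value at $\la$.
\end{coro}

That $J^*$ can be larger than the union of the Julia sets of the fibers goes back to Jonsson \cite{Jo2}. The invariant behind Theorem \ref{th:moduli} is in the spirit of the moduli of Palis \cite{Pa}, and the regularity argument that produces it is an elementary relative of the rigidity of non-solvable groups of germs \cite{Na}.

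\begin{rem}
Every $f_\la$ has a fixed point with an eigenvalue of modulus one. Our results therefore do not decide the question for families that are open in the space of all endomorphisms. They also leave open the parallel question for H\'enon maps \cite{DL,BD}.
\end{rem}

We assume $k=2$ until Section \ref{sec:higher}.

\section{Passivity of the critical points}

\subsection{Preliminaries: the Siegel polynomial, the base and the fibers}\label{sec:prelim}

Write $\D_t=\{|\zeta|<t\}$ and $\D=\D_1$. We use standard facts on polynomial dynamics freely; see \cite{Mi}. The polynomial
\[
P(w)=\rho w+w^d
\]
has a Siegel disk $\Delta$ centered at $0$, whose rotation number is of bounded type. We need the following result, due to Douady, Ghys, Herman and \'Swi\k{a}tek for quadratic polynomials.

\begin{theo}[\cite{Zh}]\label{th:zhang}
The boundary of a fixed Siegel disk of bounded type of a rational map of degree at least two is a quasicircle and contains a critical point.
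\end{theo}

Hence there is a homeomorphism $\phi:\overline\Delta\to\overline\D$, conformal on $\Delta$, with $\phi(0)=0$ and $\phi\circ P=\rho\,\phi$. We set $\Delta_t=\phi^{-1}(\D_t)$.

\begin{lem}[The Siegel polynomial]\label{lem:P}
The filled Julia set $K(P)$ is contained in $\overline\D_2$, and the following hold.
\begin{enumerate}
\item All finite critical points of $P$ lie on $\partial\Delta$, and $J(P)$ is connected.
\item Every bounded Fatou component is mapped conformally onto $\Delta$ by an iterate of $P$.
\item If $d=2$, then $-1\notin\overline\Delta$.
\end{enumerate}
\end{lem}

\begin{proof}
The first claim follows from $|P(w)|\geq |w|(|w|^{d-1}-1)$. The map $P$ commutes with multiplication by the $(d-1)$-th roots of unity. These preserve $\Delta$ and permute the critical points transitively, so Theorem \ref{th:zhang} gives (1).

By (1) there is no bounded attracting or parabolic basin. The boundary of any Siegel disk lies in the closure of the postcritical set, which is the Jordan curve $\partial\Delta$, so $\Delta$ is the only Siegel disk. Bounded Fatou components are simply connected and contain no critical point. Hence (2) follows from Sullivan's theorem.

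If $d=2$, then $P(-1)=1-\rho$ is a nonzero fixed point of $P$. The only fixed point in the invariant set $\overline\Delta$ is $0$, which proves (3).
\end{proof}

Fix $0<r\leq 1/8$ and set
\[
\Lambda=\Delta_r,\qquad \eps=r/4 .
\]
If $d=2$, we take $r$ so small that $\la-1\notin\overline\Delta$ for all $\la\in\overline\Lambda$. For $\la\in\overline\Lambda$ let
\[
E_\la=\bigl\{w\in\overline\Delta:\ \bigl||\phi(w)|-|\phi(\la)|\bigr|\geq\eps\bigr\}.
\]
This compact set is invariant under $P$ and contains $\partial\Delta$. By compactness there is $\kappa\in(0,1)$ such that every $E_\la$ is at distance at least $2\kappa$ from $\la$, and also from $\la-1$ if $d=2$.

From now on, $m$ is large in terms of $d,r,\kappa$, and $N\geq m$ is large in terms of $m$. Finitely many such conditions will be imposed. Constants denoted by $C$ or implicit in $O(\cdot)$ do not depend on $m$, $N$ or $\la\in\overline\Lambda$.

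Let $p(z)=N(z-z^d)$. The roots $\omega$ of $z-z^d$ are simple: they are $0$ and the $(d-1)$-th roots of unity. Therefore $p^{-1}(\D_2)$ consists of $d$ Jordan domains $D_\omega\ni\omega$ of diameter $O(1/N)$, each mapped conformally onto $\D_2$. The Julia set $J(p)$ is a Cantor set and equals the filled Julia set of $p$. Its points are determined by their itineraries with respect to the $D_\omega$. Moreover
\begin{equation}\label{eq:base}
|p(z)|\geq N|z|/2\qquad (z\in D_0).
\end{equation}

For $z\in J(p)$ we write $z_n=p^n(z)$ and, omitting $\la$ from the notation,
\[
q_z(w)=P(w)+im\,z(w-\la),\qquad q_z^n=q_{z_{n-1}}\circ\dots\circ q_{z_0}.
\]
The critical points of $q_z$ do not depend on $\la$. Set $R=(5m)^{1/(d-1)}$. For $|w|\geq R$ we have
\begin{equation}\label{eq:escape}
|q_z(w)|\geq |w|\,(|w|^{d-1}-1-4m)\geq 4|w| .
\end{equation}
Let $K_z\subset\D_R$ be the set of $w$ for which $(q_z^n(w))_n$ is bounded. Let $J_z=\partial K_z$ and $G_\la(z,w)=\lim d^{-n}\log^+|q_z^n(w)|$.

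\begin{theo}[\cite{Jo2}]\label{th:jonsson}
The map $z\mapsto J_z$ is lower semicontinuous on $J(p)$, and
\[
J^*_\la=\overline{\bigcup_{z\in J(p)}\{z\}\times J_z}.
\]
If $\mu_p$ is the equilibrium measure of $p$ and $L(p)$ its Lyapunov exponent, then
\[
L(f_\la)=L(p)+\log d+\int\sum_{q_z'(c)=0}G_\la(z,c)\,d\mu_p(z),
\]
where critical points are counted with multiplicity.
\end{theo}

In particular, the points of $J^*_\la$ have bounded orbits and $f_\la^{-1}(J^*_\la)=J^*_\la$.

\subsection{Escape of critical orbits}

We first treat points that are far from the invariant line, and then reduce the general case to this one.

\begin{lem}[Escape in two steps]\label{lem:twosteps}
Let $z\in J(p)\setminus D_0$. Suppose that $w$ is a critical point of $q_z$, or that $w$ is within distance $\kappa$ of $E_\la$. Then $|q_z^2(w)|>2R$.
\end{lem}

\begin{proof}
We have $|z|=1+O(1/N)$. If $w$ is critical, then $dw^{d-1}=-(\rho+imz)$ and
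\[
q_z(w)=(1-1/d)(\rho+imz)\,w-imz\la .
\]
The modulus of this value is comparable to $m^{d/(d-1)}$, so it exceeds $2R$. We conclude by \eqref{eq:escape}.

In the second case, put $v=w-\la$. Then $|w|\leq 3$ and $\kappa\leq|v|\leq5$, and $q_z(w)=imzv+O(1)$. If $d\geq3$, then $R\leq\sqrt{5m}$, so $|q_z(w)|>2R$ and we conclude as before.

If $d=2$, then $z=1+O(1/N)$ and $z_1=\omega+O(1/N)$ with $\omega\in\{0,1\}$. Since $N\geq m$, we get $q_z(w)=imv+O(1)$ and
\[
q_z^2(w)=-m^2\,v\,(v+\omega)+O(m).
\]
Both $|v|$ and $|v+1|$ are at least $\kappa$. Hence $|q_z^2(w)|\geq\kappa^2m^2-O(m)>10m=2R$.
\end{proof}

By \eqref{eq:base}, the orbit of any $z\in J(p)\setminus\{0\}$ visits the complement of $D_0$. Let $n(z)\geq0$ be the first $n$ such that $z_n\notin D_0$.

\begin{prop}[Passivity]\label{prop:passive}
Let $z\in J(p)\setminus\{0\}$ and $\la\in\overline\Lambda$. If $w$ is a critical point of $q_z$, or if $w\in E_\la$, then
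\[
|q_z^{n(z)+2}(w)|>2R .
\]
In particular $w\notin K_z$.
\end{prop}

\begin{proof}
Let $n=n(z)$. If $n=0$, this is Lemma \ref{lem:twosteps}, so assume $n\geq1$. There is $w^0\in E_\la$ with $|w-w^0|\leq Cm|z|$. Indeed, if $w\in E_\la$ we take $w^0=w$. Otherwise $dw^{d-1}=-(\rho+imz)$ with $m|z|=O(m/N)$, and we take for $w^0$ the nearest critical point of $P$, which lies in $\partial\Delta\subset E_\la$.

Let $e_j=|q_z^j(w)-P^j(w^0)|$ and $B=\max_{|y|\leq3}|P'(y)|$. We claim that
\[
e_j\leq Cm|z_j|\quad\text{and}\quad e_j\leq\kappa\qquad(0\leq j\leq n).
\]
This holds for $j=0$. Suppose that it holds for some $j<n$. Then $|q_z^j(w)|\leq3$, because $P^j(w^0)\in E_\la\subset\overline\D_2$. Using \eqref{eq:base} for $z_j\in D_0$, we obtain
\[
e_{j+1}\leq Be_j+5m|z_j|\leq (BC+5)\,m|z_j|\leq\frac{2(BC+5)}{N}\,m|z_{j+1}| .
\]
Since $|z_{j+1}|\leq 2$ and $N$ is large, the claim holds for $j+1$.

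Thus $q_z^n(w)$ is within $\kappa$ of $E_\la$, and Lemma \ref{lem:twosteps} applies over $z_n$.
\end{proof}

Over $z=0$ we have $q_0=P$, so the critical orbits do not depend on $\la$. All critical points over $J(p)$ are therefore passive.

\section{Stability: Proof of Theorem \ref{th:stable}}

\subsection{Cycles and Lyapunov exponents}

\begin{proof}[Proof of Theorem \ref{th:stable}, items (1) and (2)]
The restriction of $f_\la$ to the line at infinity does not depend on $\la$, and the eigenvalue in the normal direction is $0$. So the periodic points on this line are constant, have constant eigenvalues, and are not repelling.

A periodic point $(z,w)\in\C^2$ has $z\in J(p)$. The differential of $f_\la$ is triangular, and the eigenvalue coming from $p$ has modulus larger than one. If $z=0$, then the point and its eigenvalues do not depend on $\la$. If such a point is repelling, then $w\in J(P)=J_0$, so it belongs to $J^*_\la$.

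Suppose that $z\neq0$ and $p^n(z)=z$. No $z_j$ vanishes. By Proposition \ref{prop:passive}, all critical points of the polynomial $q_z^n$ escape, for every $\la\in\Lambda$. Hence all its fixed points are repelling, and in particular simple. They lie in $J_z$, and they form $d^n$ disjoint holomorphic graphs over the simply connected domain $\Lambda$. This proves (1).

Let $c$ be a critical point of $q_z$. If $z=0$, then $G_\la(z,c)=0$. If $z\neq0$, then $|q_z^n(c)|>2R$ for all $\la\in\Lambda$ and all $n\geq n(z)+2$. So $\la\mapsto G_\la(z,c)$ is a uniform limit of harmonic functions. These functions are bounded independently of $z$ and $c$, and (2) follows from the formula in Theorem \ref{th:jonsson}.
\end{proof}

\subsection{Following a backward orbit}

The next proposition is the analogue, for our family, of the motion of backward orbits in \cite{ABF}. Let $z_*\neq0$ be a fixed point of $p$, and let $x(\la)=(z_*,w_*(\la))$ be a fixed point of $f_\la$ depending holomorphically on $\la$.

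\begin{prop}[Motion of a backward orbit]\label{prop:backward}
The set $\bigcup_{n\geq0}f_\la^{-n}(x(\la))$ is a dense subset of $J^*_\la$. As $\la$ varies in $\Lambda$, it describes a union of pairwise disjoint holomorphic graphs.
\end{prop}

\begin{proof}
If $(z,w)$ is in this set, then $z\in J(p)\setminus\{0\}$ and $w\in K_z$. We have $p'(z)\neq0$, and $q_z'(w)\neq0$ by Proposition \ref{prop:passive}. So the backward orbit of $x(\la)$ contains no critical point of $f_\la$. For each $n$, the set $\{(\la,y):f_\la^n(y)=x(\la)\}$ is thus an unbranched covering of $\Lambda$, that is, a union of $d^{2n}$ disjoint graphs. These unions increase with $n$ because $x(\la)$ is fixed. This proves the second statement.

The backward orbit lies in $J^*_\la$ by complete invariance. For density, it suffices to approximate a point $(z,w)$ with $w\in J_z$. The preimages of $z_*$ are dense in $J(p)$, so by lower semicontinuity we may assume that $z_n=z_*$ for some $n$. Then $q_z^n(w)$ lies in the Julia set of the polynomial $q_{z_*}$, where the backward orbit of $w_*(\la)$ is dense. We conclude because $q_z^n$ is an open map.
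\end{proof}

\begin{proof}[Proof of Theorem \ref{th:stable}, item (3)]
The graphs of Proposition \ref{prop:backward} take values in $\D_2\times\D_R$. Let $\G$ be their closure for locally uniform convergence, which is compact by Montel's theorem. It is invariant under the continuous map $\hat f$ defined by $(\hat f\gamma)(\la)=f_\la(\gamma(\la))$. The set $\{\gamma(\la):\gamma\in\G\}$ is compact and contains the backward orbit of $x(\la)$ as a dense subset, so it equals $J^*_\la$. Hausdorff continuity follows from the equicontinuity of $\G$.
\end{proof}

\section{Topology of the Julia set: Proof of Theorem \ref{th:nomotion}}

In this section we study the part of $J^*_\la$ that lies on the invariant line. Set
\[
X_\la=\{w:(0,w)\in J^*_\la\},\qquad A_\la=\phi(X_\la\cap\Delta).
\]
We have $J(P)\subset X_\la\subset K(P)$ and $P^{-1}(X_\la)=X_\la$.

\subsection{Connected components}

\begin{lem}[The trace on the Siegel disk]\label{lem:A}
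The set $A_\la$ is compact and invariant under all rotations about $0$, and
\[
A_\la\subset\bigl\{\zeta:\ \bigl||\zeta|-|\phi(\la)|\bigr|\leq\eps\bigr\}\subset\D_{1/4}.
\]
\end{lem}

\begin{proof}
Let $W$ be the open set of $w\in\Delta$ with $\bigl||\phi(w)|-|\phi(\la)|\bigr|>\eps$. It is disjoint from $J_0=J(P)$. By Proposition \ref{prop:passive} it is also disjoint from $J_z$ for every $z\in J(p)\setminus\{0\}$. By Theorem \ref{th:jonsson}, the open set $\C\times W$ does not meet $J^*_\la$. This gives the inclusions, and hence compactness. Finally, $A_\la$ is invariant under the irrational rotation $\zeta\mapsto\rho\zeta$, so it is invariant under all rotations.
\end{proof}

\begin{lem}[Components that are disks]\label{lem:disk}
The following are equivalent:
\begin{enumerate}
\item $A_\la$ contains a neighborhood of $0$;
\item some connected component of $X_\la$ is homeomorphic to $\overline\D$;
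\item some connected component of $J^*_\la$ is homeomorphic to $\overline\D$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{lem:A}, each component of $A_\la$ is a circle, a closed annulus, the point $0$, or a closed disk centered at $0$. The last case occurs exactly when (1) holds.

Let $U$ be a bounded Fatou component of $P$. By Lemma \ref{lem:P}, the set $X_\la\cap U$ is a conformal copy of $A_\la$. It is compact, hence both open and closed in $X_\la$. So the components of $X_\la$ are $J(P)$ and copies of the components of $A_\la$. The set $J(P)$ has empty interior in $\C$, so it is not homeomorphic to $\overline\D$. This proves that (1) and (2) are equivalent.

Since $J(p)$ is totally disconnected, each component of $J^*_\la$ has the form $\{z\}\times Y$ with $Y\subset K_z$. In particular (2) implies (3). For the converse, we show that $Y$ is a point or is homeomorphic to a component of $X_\la$.

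\smallskip
\noindent\textbf{Case 1: some $z_n$ is zero.} Take $n$ minimal. By Proposition \ref{prop:passive}, the critical values of $q_z^n$ lie outside $K(P)$. They therefore lie outside some Jordan domain containing $K(P)$, bounded by an equipotential. All inverse branches of $q_z^n$ are univalent on this domain. The fiber of $J^*_\la$ over $z$ is $(q_z^n)^{-1}(X_\la)$, so it is a disjoint union of finitely many copies of $X_\la$.

\smallskip
\noindent\textbf{Case 2: no $z_n$ is zero.} Then $z_n\notin D_0$ for infinitely many $n$. For such $n$, let $U_n$ and $V_n$ be the components of $(q_z^{n+2})^{-1}(\D_{2R})$ and $(q_z^{n+2})^{-1}(\D_R)$ that contain $Y$. They are Jordan domains.

If $w$ is a critical point of $q_z^{n+1}$, then $q_z^j(w)$ is critical for $q_{z_j}$ for some $j\leq n$, and $j+n(z_j)\leq n$. Proposition \ref{prop:passive} and \eqref{eq:escape} give $|q_z^{n+2}(w)|>2R$. Hence $q_z^{n+1}$ has no critical point in $U_n$. It maps $U_n$ properly onto a simply connected domain, so it is univalent there. Thus $q_z^{n+2}:U_n\to\D_{2R}$ has degree at most $d$.

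The function $\log^+(|q_z^{n+2}|/R)/\log2$ vanishes on $V_n$, equals $1$ on $\partial U_n$, and has Dirichlet integral at most $2\pi d/\log 2$ on $U_n$. Consequently
\[
\operatorname{mod}(U_n\setminus\overline V_n)\geq\frac{\log2}{2\pi d}.
\]
By \eqref{eq:escape} we have $U_{n'}\subset V_n$ for $n'>n$. So $Y$ is surrounded by infinitely many disjoint nested annuli of modulus bounded below. By Gr\"otzsch's inequality, $Y$ is a point.
\end{proof}

\subsection{Returning to the Siegel disk}

We now construct the map that produces the circles in $A_\la$.

\begin{lem}[Backward orbits along the Siegel disk]\label{lem:psi}
Every point $x=(z,w)\in\D_2\times\Delta_{1/2}$ has a unique backward orbit $(z_{-n},w_{-n})_{n\geq1}$ under $f_\la$ that is contained in $D_0\times\Delta_{3/4}$. It satisfies $z_{-n}\to0$ and $w_{-n}\in\Delta_{2/3}$. The limit
\[
\Psi_\la(x)=\lim_{n\to\infty}\rho^n\phi(w_{-n})
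\]
exists, is holomorphic in $(\la,x)$, and satisfies $\Psi_\la(z,w)=\phi(w)+O(m/N)$.
\end{lem}

\begin{proof}
Let $z'\in D_0$, so that $z'=O(1/N)$, and define $q_{z'}$ by the same formula as before. On $\D_{7/8}$ we have
\[
\phi\circ q_{z'}\circ\phi^{-1}(\zeta)=\rho\zeta+O(m|z'|).
\]
By Cauchy's estimate and Rouch\'e's theorem, $q_{z'}$ is injective on $\Delta_{3/4}$ and $q_{z'}(\Delta_{3/4})\supset\Delta_{2/3}$. Since $p:D_0\to\D_2$ is bijective, this gives uniqueness, and \eqref{eq:base} gives $|z_{-n}|\leq2(2/N)^n$.

Put $w_0=w$. As long as $w_{-n}\in\Delta_{2/3}$, the next point $w_{-n-1}$ is defined, depends holomorphically on $(\la,x)$, and satisfies
\[
|\rho^{n+1}\phi(w_{-n-1})-\rho^n\phi(w_{-n})|\leq Cm\,(2/N)^{n+1}.
\]
The sum of these bounds is $O(m/N)$, which is less than $1/6$. So the orbit stays in $\Delta_{2/3}$, and the limit exists uniformly.
\end{proof}

The point $z=1$ belongs to $J(p)$ and satisfies $p(1)=0$. The fiber over it contains the island.

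\begin{lem}[The island]\label{lem:island}
For $u\in\D_3$, the equation $q_1(w)=u$ has a unique solution $w=g_\la(u)$ in $\D_3$. It is holomorphic in $(\la,u)$, injective in $u$, and $g_\la(u)=\la+O(1/m)$.
\end{lem}

\begin{proof}
The equation is $im(w-\la)=u-P(w)$. On $|w|=3$ the left side has modulus at least $m$, while the right side is $O(1)$ on $\overline\D_3$. Rouch\'e's theorem gives a unique and simple solution, and the remaining assertions follow from the equation.
\end{proof}

Thus $f_\la(1,g_\la(u))=(0,u)$, and $g_\la(\D_3)\subset\Delta_{1/4}$. We define the \emph{return map}
\[
\Theta_\la(u)=\Psi_\la(1,g_\la(u))\qquad(u\in\D_3).
\]
It is holomorphic in $(\la,u)$. By the two lemmas above,
\begin{equation}\label{eq:theta}
\Theta_\la(u)=\phi(g_\la(u))+O(m/N)\qquad\text{and}\qquad|\Theta_\la(u)-\phi(\la)|<\eps .
\end{equation}
The maps $\phi\circ g_\la$, $\la\in\overline\Lambda$, form a compact family of injective maps that does not depend on $N$. Hence, for $N$ large, no $\Theta_\la$ is constant.

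\begin{lem}[Returns stay in the Julia set]\label{lem:return}
We have $\Theta_\la(X_\la)\subset A_\la$.
\end{lem}

\begin{proof}
Let $u\in X_\la$. By complete invariance, the point $(1,g_\la(u))$ and its backward orbit from Lemma \ref{lem:psi} lie in $J^*_\la$. Choose $n_j\to\infty$ with $\rho^{n_j}\to1$. Then
\begin{equation}\label{eq:limit}
(z_{-n_j},w_{-n_j})\longrightarrow\bigl(0,\phi^{-1}(\Theta_\la(u))\bigr),
\end{equation}
and $J^*_\la$ is closed.
\end{proof}

\subsection{Shooting at the center}

\begin{prop}[Shooting]\label{prop:shooting}
For every $u\in J(P)$ there is $\la\in\Lambda$ such that $\Theta_\la(u)=0$. For such $\la$, the set $A_\la$ contains a neighborhood of $0$.
\end{prop}

\begin{proof}
On the curve $|\phi(\la)|=r/2$ we have $|\Theta_\la(u)-\phi(\la)|<\eps<|\phi(\la)|$, by \eqref{eq:theta}. By Rouch\'e's theorem, $\la\mapsto\Theta_\la(u)$ has a zero inside this curve.

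At any zero $\la$, the set $\Theta_\la(J(P))$ is connected and contains $0$. It is not a point, because $\Theta_\la$ is not constant. It lies in $A_\la$ by Lemma \ref{lem:return}. Since $A_\la$ is invariant under rotations, it contains a disk centered at $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:nomotion}]
Let $\la_0$ be given by Proposition \ref{prop:shooting}, and let $\la_1\in\Lambda$ satisfy $|\phi(\la_1)|>\eps$. By Lemma \ref{lem:A}, we have $0\notin A_{\la_1}$. By Lemma \ref{lem:disk}, the set $J^*_{\la_0}$ has a component homeomorphic to $\overline\D$ and $J^*_{\la_1}$ has none. So they are not homeomorphic.

The map $f_\la$ has $d$ fixed points over each of the $d$ fixed points of $p$. Those over $z\neq0$ are repelling, as we saw in the proof of Theorem \ref{th:stable}. So are the nonzero fixed points of $P$, whose multiplier is $d-(d-1)\rho$. These $d^2-1$ points always lie in $J^*_\la$. The remaining fixed point $(0,0)$ lies in $J^*_{\la_0}$ but not in $J^*_{\la_1}$.

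Finally, suppose that $(h_\la)$ is a holomorphic motion of $J^*$ over a connected open set $U$. The first coordinate of $h_\la(x)$ is holomorphic in $\la$ and takes values in the Cantor set $J(p)$, so it is constant. Hence $(h_\la)$ restricts to a holomorphic motion of the compact sets $X_\la\subset\C$, by bijections. By the $\la$-lemma in one variable \cite{MSS}, these bijections are homeomorphisms. So the truth of condition (2) of Lemma \ref{lem:disk} is constant on $U$. It is not constant on the connected set $\Lambda$, so there is a parameter at which it is not locally constant. No such $U$ contains this parameter.
\end{proof}

\section{A modulus of conjugacy: Proof of Theorem \ref{th:moduli}}

The set $A_\la$ carries the action of the rotations and of the return map. We show that a conjugacy close to the identity respects both, and that this forces it to be smooth near a fixed point of the return map. The multiplier at that point is then a topological invariant.

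\subsection{The multiplier of the return map}

Let $T_\la=\Theta_\la\circ\phi^{-1}$. By \eqref{eq:theta}, it maps $\D$ into $\D_{1/4}$. By Cauchy's estimate, $|T_\la'|\leq1/3$ on $\overline\D_{1/4}$. So $T_\la$ has a unique fixed point $\zeta(\la)$, which attracts all of $\D$ and depends holomorphically on $\la$. Set
\[
\tau(\la)=T_\la'(\zeta(\la)).
\]

\begin{lem}[The multiplier varies]\label{lem:tau}
The holomorphic functions $\zeta$ and $\tau$ are not constant on $\Lambda$. For all $\la\in\Lambda$ we have $\operatorname{Im}\tau(\la)<0$ and $\zeta(\la)\in A_\la$.
\end{lem}

\begin{proof}
The map $S_\la=\phi\circ g_\la\circ\phi^{-1}$ also sends $\D$ into $\D_{1/4}$, and it does not depend on $N$. Let $\phi(a_\la)$ be its fixed point. Since $T_\la=S_\la+O(m/N)$ and both maps are uniform contractions, we have, uniformly on $\Lambda$,
\[
\zeta(\la)=\phi(a_\la)+O(m/N),\qquad
\tau(\la)=\frac1{im+P'(a_\la)}+O(m/N).
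\]
The equation $P(a_\la)+im(a_\la-\la)=a_\la$ determines $\la$ from $a_\la$. So $a_\la$ is not constant, and neither is $P'(a_\la)$. For $m$ large, the imaginary part of $1/(im+P'(a_\la))$ is negative and bounded away from $0$, uniformly in $\la$. Taking $N$ large gives the assertions on nonconstancy and on $\operatorname{Im}\tau$.

By Lemma \ref{lem:return}, the compact set $A_\la$ is nonempty and $T_\la(A_\la)\subset A_\la$. Hence it contains $\zeta(\la)$.
\end{proof}

\subsection{Topological invariance of the multiplier}

Fix $\delta>0$ smaller than the mutual distances of the $D_\omega$ and than the distance from $\Delta_{2/3}$ to $\partial\Delta_{3/4}$.

\begin{prop}[Invariance]\label{prop:invariance}
Let $\la,\la'\in\Lambda$ with $\zeta(\la)\neq0$ and $\zeta(\la')\neq0$. Let $h:J^*_\la\to J^*_{\la'}$ be a homeomorphism such that $h\circ f_\la=f_{\la'}\circ h$ and $\|h(x)-x\|<\delta$ for all $x$. Then $\tau(\la)=\tau(\la')$.
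\end{prop}

\begin{proof}
\textbf{Step 1: $h$ preserves the fibers and the rotations.}
If $h(z,w)=(z',w')$, then $|p^n(z)-p^n(z')|<\delta$ for all $n$. So $z$ and $z'$ have the same itinerary, and $z=z'$. In particular $h$ induces a homeomorphism $h_0:X_\la\to X_{\la'}$ that commutes with $P$.

By Lemma \ref{lem:A} and the choice of $\delta$, the map $h_0$ sends $X_\la\cap\Delta$ into $\Delta$. Let
\[
H=\phi\circ h_0\circ\phi^{-1}:A_\la\to A_{\la'} .
\]
It commutes with multiplication by $\rho$. By continuity,
\begin{equation}\label{eq:Hrot}
H(e^{is}\xi)=e^{is}H(\xi)\qquad(s\in\R,\ \xi\in A_\la).
\end{equation}

\smallskip
\noindent\textbf{Step 2: $H$ conjugates the return maps.}
Let $u\in X_\la$ and $x=(1,g_\la(u))$. The point $h(x)$ lies in $\{1\}\times\Delta$ and is mapped by $f_{\la'}$ to $(0,h_0(u))$. By the uniqueness in Lemma \ref{lem:island},
\[
h(x)=\bigl(1,g_{\la'}(h_0(u))\bigr).
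\]
The backward orbit of $x$ given by Lemma \ref{lem:psi} lies in $J^*_\la\cap(D_0\times\Delta_{2/3})$. Its image under $h$ is a backward orbit of $h(x)$ in $D_0\times\Delta_{3/4}$. By uniqueness, it is the one given by Lemma \ref{lem:psi} for $f_{\la'}$.

Now apply \eqref{eq:limit} to both orbits, with the same sequence $n_j$. Since $h$ is continuous, we get $H(\Theta_\la(u))=\Theta_{\la'}(h_0(u))$. Taking $u\in X_\la\cap\Delta$ gives
\begin{equation}\label{eq:HT}
H\circ T_\la=T_{\la'}\circ H\quad\text{on }A_\la .
\end{equation}
In particular $H(\zeta(\la))$ is fixed by $T_{\la'}$, so it equals $\zeta(\la')$.

\smallskip
\noindent\textbf{Step 3: $H$ is smooth near $\zeta(\la)$.}
For $(s,t)\in\R^2$ define
\[
\alpha_\la(s,t)=e^{is}\,T_\la\bigl(e^{it}\zeta(\la)\bigr).
\]
This point belongs to $A_\la$, by Lemmas \ref{lem:A}, \ref{lem:return} and \ref{lem:tau}. We have $\alpha_\la(0,0)=\zeta(\la)$, and the partial derivatives at the origin are $i\zeta(\la)$ and $i\zeta(\la)\tau(\la)$. They are linearly independent over $\R$, because $\zeta(\la)\neq0$ and $\tau(\la)\notin\R$. So $\alpha_\la$ is a local diffeomorphism at the origin, and $A_\la$ contains a neighborhood of $\zeta(\la)$. The same holds for $\la'$.

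By \eqref{eq:Hrot} and \eqref{eq:HT}, we have $H\circ\alpha_\la=\alpha_{\la'}$. Hence $H=\alpha_{\la'}\circ\alpha_\la^{-1}$ is a smooth local diffeomorphism near $\zeta(\la)$.

\smallskip
\noindent\textbf{Step 4: conclusion.}
Differentiate \eqref{eq:HT} at $\zeta(\la)$. The multiplications by $\tau(\la)$ and by $\tau(\la')$ are then conjugate as $\R$-linear maps of $\C$. Comparing eigenvalues, $\tau(\la')$ equals $\tau(\la)$ or $\overline{\tau(\la)}$. Both $\tau(\la)$ and $\tau(\la')$ have negative imaginary part, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:moduli}]
Fix $\la$, and let $\mathcal C$ be the set of parameters $\la'$ for which there is a conjugacy $h_{\la'}:J^*_\la\to J^*_{\la'}$. Choose one such conjugacy for each $\la'\in\mathcal C$.

The Banach space of continuous maps $J^*_\la\to\C^2$ is separable. So $\mathcal C$ is a countable union of sets $\mathcal C_j$ such that $\sup\|h_{\la'}-h_{\la''}\|<\delta$ whenever $\la',\la''\in\mathcal C_j$. For such a pair, $h_{\la''}\circ h_{\la'}^{-1}$ is a conjugacy that moves every point by less than $\delta$.

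By Proposition \ref{prop:invariance}, the function $\tau$ is constant on $\mathcal C_j\setminus\zeta^{-1}(0)$. By Lemma \ref{lem:tau}, the level sets of $\tau$ and of $\zeta$ are discrete in $\Lambda$. Hence each $\mathcal C_j$ is at most countable, and so is $\mathcal C$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:cross}]
The evaluation $\gamma\mapsto\gamma(\la)$ is a continuous surjection from the compact space $\G$ onto $J^*_\la$, and it semiconjugates $\hat f$ to $f_\la$. If it is injective, it is a conjugacy. So the parameters at which it is injective lie in a single conjugacy class, which is at most countable by Theorem \ref{th:moduli}.
\end{proof}

\section{Higher dimensions: the case $k\geq3$}\label{sec:higher}

We keep the notation $f_\la$ and $J^*_\la$ for the two-dimensional objects, and write $F_\la=f_\la\times p\times\dots\times p$ for the endomorphism of $\PP^k$.

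The product of the equilibrium measures of the factors has entropy $k\log d$. By the uniqueness of the measure of maximal entropy \cite{BrD}, it is the equilibrium measure of $F_\la$. Hence
\[
J^*(F_\la)=J^*_\la\times J(p)^{k-2},\qquad L(F_\la)=L(f_\la)+(k-2)L(p).
\]

\begin{proof}[Proof of Theorem \ref{th:stable}]
Periodic points in $\C^k$ are products of periodic points of the factors, and those of $p$ are repelling and independent of $\la$. On the hyperplane at infinity, $F_\la$ does not depend on $\la$ and the normal eigenvalue is $0$. This gives (1). Item (2) follows from the formula for $L(F_\la)$. For (3), take the family $\G\times J(p)^{k-2}$, where the last coordinates are constant functions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:nomotion}]
Since $J(p)$ is totally disconnected, the components of $J^*(F_\la)$ are copies of those of $J^*_\la$. The number of fixed points in the small Julia set is multiplied by $d^{k-2}$. A holomorphic motion of $J^*(F_\la)$ is constant in the last $k-2$ coordinates, so it restricts to a holomorphic motion of $J^*_\la\times\{0\}$. All three assertions therefore follow from the case $k=2$.
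\end{proof}

\begin{proof}[Proof of Theorem \ref{th:moduli} and Corollary \ref{coro:cross}]
A conjugacy from $J^*(F_\la)$ to $J^*(F_{\la'})$ that moves points by less than $\delta$ preserves the last $k-2$ coordinates, by the itinerary argument in Step 1 of Proposition \ref{prop:invariance}. It restricts to a conjugacy from $J^*_\la\times\{0\}$ to $J^*_{\la'}\times\{0\}$, to which that proposition applies. The separability argument and the proof of the corollary are unchanged.
\end{proof}

\end{document}
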